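\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{{\it Proof:\/}}{\hspace*{1em}\hfill$\Box$\vskip 0.1in}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\SCD}{\mathrm{SCD}}
\newcommand{\PoA}{\mathrm{PoA}}

\title{The social cost discrepancy of Voronoi games on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Voronoi game, $k$ players open facilities on a connected graph with $n$ vertices and compete for the vertices closest to them. D\"urr and Thang proved that the largest possible ratio between the social costs of two Nash equilibria, the \emph{social cost discrepancy}, is $\Omega(\sqrt{n/k})$ and $O(\sqrt{kn})$. We determine it up to an additive constant: for all $2\le k<n$ it equals
\[
\frac1k\sqrt{\frac{(k-1)n}{2}}+\frac{n}{n-k}+O(1).
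\]
The price of anarchy obeys the same formula with the first term multiplied by $\sqrt2$. Its order of magnitude remains the same for mixed and coarse correlated equilibria.
\end{abstract}

\section{Introduction}

The Voronoi game is a model of competitive facility location. In its version on graphs, each of $k$ players selects a vertex of an $n$-vertex graph. Every vertex is a customer who goes to a nearest player, and the players try to attract as many customers as they can. The customers care about the total distance they travel, which is called the \emph{social cost}.

D\"urr and Thang~\cite{DT} showed that it is $\mathcal{NP}$-complete to decide whether this game has a pure Nash equilibrium. They also defined the \emph{social cost discrepancy}, which compares the most expensive equilibrium of a graph with the cheapest one. On connected graphs they proved that its worst-case value is $\Omega(\sqrt{n/k})$ and $O(\sqrt{kn})$, leaving a gap of a factor $k$. To our knowledge these are still the best bounds for general graphs. Later work concerns special settings. Mavronicolas, Monien, Papadopoulou and Schoppmann~\cite{MMPS} showed that the price of anarchy on cycles is $9/4$, and Feldmann, Mavronicolas and Monien~\cite{FMM} studied equilibria on transitive graphs. For a fixed continuous network, Fournier and Scarsini~\cite{FS} bounded the price of anarchy asymptotically by $2$ as the number of players grows.

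We address three questions:
\begin{itemize}
\item How large can the discrepancy be, for given $n$ and $k$?
\item How much more can an equilibrium cost than an optimal placement?
\item What can be guaranteed on graphs with no pure equilibrium?
\end{itemize}
Let $\SCD(n,k)$ and $\PoA(n,k)$ be the largest social cost discrepancy and the largest price of anarchy for $k$ players on connected $n$-vertex graphs. We prove in Theorems~\ref{thm:scd} and~\ref{thm:poa} that for all $2\le k<n$,
\[
\SCD(n,k)=\frac1k\sqrt{\frac{(k-1)n}{2}}+\frac{n}{n-k}+O(1),
\qquad
\PoA(n,k)=\frac1k\sqrt{(k-1)n}+\frac{n}{n-k}+O(1).
\]
Here and throughout, the constants in $O(\cdot)$ depend on neither $n$ nor $k$. In particular both quantities are $\Theta(\sqrt{n/k})$ for $k\le n/2$, and the upper bound of~\cite{DT} has the right order only when $k$ or $n-k$ is bounded. For the third question, Theorem~\ref{thm:cce} bounds the expected cost of every coarse correlated equilibrium by $\sqrt{n/k}+n/(n-k)+8$ times the optimum.

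Our starting point is a deviation used in~\cite{DT}: the poorest player can move anywhere, so no vertex is a strict improvement for more than $n/k$ customers. Apart from the case of equality, this is the proportional fairness condition of Chen, Fain, Lyu and Munagala~\cite{CFLM}. We sum this inequality over the vertices, with weights derived from the profile we compare with. The factor $\sqrt2$ between the two formulas arises because, in an equilibrium, no single vertex can separate a player from all his competitors. For the lower bounds we borrow from~\cite{DT} the idea of combining clusters of $\Theta(n/k)$ customers with distances of order $\sqrt{n/k}$.

\section{The game}

We use the model of~\cite{DT}. Let $G(V,E)$ be a connected graph with $n$ vertices and shortest-path distance $d$. Unless stated otherwise $2\le k<n$. We write $x^+=\max(x,0)$ and
\[
m=\frac nk,\qquad \lambda=\frac1k\sqrt{(k-1)n}.
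\]
Note that $\lambda\le\sqrt m$, that $k\sqrt m\le n$, and that $m^2(k-1)=\lambda^2n$.
\begin{itemize}
\item A \emph{profile} is a vector $f\in V^k$. The vertex $f_i$ is the \emph{facility} of player $i$, and $d(v,f)=\min_i d(v,f_i)$.
\item Each customer $v\in V$ is split equally among the players at distance $d(v,f)$ from it. The share of player $i$ is $F_{i,v}$, and his \emph{payoff} is $p_i=\sum_vF_{i,v}$. The payoffs add up to $n$.
\item A profile is an \emph{equilibrium} if no player can strictly increase his payoff by changing his facility.
\item The \emph{social cost} is $\cost(f)=\sum_v d(v,f)$. It is at least $n-k$.
\end{itemize}
Thus $\PoA(n,k)$ is the maximum of $\cost(f)/\cost(g)$ over all graphs $G$, equilibria $f$ and profiles $g$, and $\SCD(n,k)$ is the same maximum with $g$ also required to be an equilibrium. Placing all players at the center of a star gives an equilibrium, so both are defined, and $1\le\SCD(n,k)\le\PoA(n,k)$.

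For a profile $f$ let
\[
B_v=\{u: d(v,u)<d(v,f)\},\qquad A_u=\{v: u\in B_v\}.
\]
So $A_u$ is the set of customers who would strictly prefer a new facility at $u$. The following facts go back to~\cite{DT}.

\begin{lemma}\label{lem:basic}
In an equilibrium, $p_i\le 2p_j$ for all players $i,j$, and $|A_u|\le m$ for all vertices $u$.
\end{lemma}
\begin{proof}
If $j$ moves to the facility of $i$, he receives at least $1/(c+1)\ge 1/(2c)$ of each customer of which $i$ had a share $1/c$. Hence $p_j\ge p_i/2$. Some player has payoff at most $m$, and by moving to $u$ he would receive all of $A_u$.
\end{proof}

For a weight function $\mu:V\to\mathbb R_{\ge0}$ write $\mu(U)=\sum_{u\in U}\mu(u)$. In an equilibrium, double counting gives
\begin{equation}\label{eq:double}
\sum_v\mu(B_v)=\sum_u\mu(u)\,|A_u|\le m\,\mu(V).
\end{equation}

\section{Example: the complete bipartite graph}

When players are almost as numerous as vertices, the cost is governed by the number of players who share a facility. Complete bipartite graphs are extremal in this range, up to an additive constant.

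\begin{lemma}\label{lem:dense}
We have $\displaystyle \frac n{n-k}-6\le\SCD(n,k)\le\PoA(n,k)\le\frac n{n-k}+\frac nk$.
\end{lemma}
\begin{proof}
Since $d(v,f)\le|B_v|$, inequality~\eqref{eq:double} with $\mu=1$ shows that an equilibrium costs at most $nm$. The upper bound follows from $nm/(n-k)=n/(n-k)+n/k$.

Let $h=n-k$. The lower bound is trivial if $k<6h$, so assume $k\ge6h$. Take the complete bipartite graph with sides $S$ and $W$, where $|S|=s=2h+1\le 3h$ and $|W|=k-h-1$.

Let $f$ spread the players as evenly as possible over $S$. The number $c$ of players on a vertex of $S$ satisfies $2\le c\le k/s+1\le k/(h+1)$. Each of them gains $1/c+(k-h-1)/k\ge1$. A move to $W$ yields exactly $1$, and a move within $S$ replaces $c$ by a number which is at least $c$. So $f$ is an equilibrium, of cost $n-s$.

Let $g$ put one player on every vertex, except for $h$ vertices of $W$. A player in $W$ gains $1$. A move within $W$ yields at most $1$, and a move to $S$ yields $1/2+(h+1)/(s+1)=1$. A player in $S$ gains $1+h/s\ge4/3$. A move within $S$ yields $1/2+h/s$, and a move to $W$ yields at most $1+1/(k-s+1)\le5/4$. So $g$ is an equilibrium, of cost $h$. The ratio of the two costs is $(n-s)/h\ge n/h-3$.
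\end{proof}

\section{Price of anarchy}\label{sec:poa}

We begin with the lower bound, which is attained on trees.

\begin{lemma}\label{lem:spider}
If $m$ exceeds a suitable absolute constant, then $\PoA(n,k)\ge\lambda-O(1)$.
\end{lemma}
\begin{proof}
Let $M=\lfloor m\rfloor$ and $\ell=\lfloor2\sqrt{n/(k-1)}\rfloor=\Theta(\sqrt m)$. Attach $k-1$ paths of length $\ell$ to a root, and attach $M-\ell$ leaves to the far end of each path. Make all remaining vertices leaves adjacent to the root.

Let $f$ place all players at the root. Each gains $m$, and a deviating player can only gain customers in one component of the tree minus the root. These components have at most $M$ vertices, so $f$ is an equilibrium. Its cost is at least
\[
(k-1)(M-\ell)\ell=\bigl(1-O(m^{-1/2})\bigr)\,2n\lambda .
\]
The profile occupying the root and the far ends of the paths costs at most $n+(k-1)\ell^2/4\le2n$. As $\lambda\le\sqrt m$, the ratio is at least $\lambda-O(1)$.
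\end{proof}

All our remaining upper bounds compare a profile $f$ with a profile $g$, using the following notation. The sets $A_u$ and $B_v$ always refer to $f$. We put
\[
\delta(v)=d(v,g),\qquad C=\cost(g),\qquad e(v)=(\delta(v)-1)^+,\qquad X=e(V),\qquad D_j=d(g_j,f).
\]
At least $n-k$ vertices have $\delta\ge1$. Therefore
\begin{equation}\label{eq:X}
n+X\le C+k,\qquad\text{and}\qquad n\le2C\ \text{ if }k\le n/2 .
\end{equation}
A \emph{chain of length} $\ell\ge0$ is a sequence of distinct vertices $u_1,\dots,u_{\ell-1}$ with $\delta(u_s)\ge\min(s,\ell-s)$ for every $s$. Its vertices need not be adjacent, and it is empty if $\ell\le1$. Long chains are expensive for $g$.

\begin{lemma}\label{lem:chain}
For every chain $Q$ of length $\ell$ and every integer $a\ge1$, we have $\ell\le a+2+e(Q)/a$.
\end{lemma}
\begin{proof}
At least $\ell-2t-1$ vertices of $Q$ have $\delta>t$. Summing over $t=1,\dots,a$ gives $e(Q)\ge a(\ell-a-2)$.
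\end{proof}

The next lemma connects the facilities of $g$ by the shortest-path heuristic for Steiner trees~\cite{TM}.

\begin{lemma}\label{lem:tree}
There is a tree $T$ in $G$ which contains all facilities of $g$, and whose number $L$ of edges satisfies $L\le(k-1)(a+2)+X/a$ for every integer $a\ge1$.
\end{lemma}
\begin{proof}
Start with $T=\{g_1\}$. While some facility is missing, add a shortest path from $T$ to the set of missing facilities. If this path has length $\ell$, its $s$-th interior vertex is at distance $s$ from $T$ and at distance at least $\ell-s$ from every missing facility. So its interior is a chain of length $\ell$. We obtain at most $k-1$ disjoint chains, and apply Lemma~\ref{lem:chain} to each.
\end{proof}

\begin{lemma}\label{lem:near}
If $f$ is an equilibrium, then $d(x,f)\le L+4C/n$ for every vertex $x$ of $T$.
\end{lemma}
\begin{proof}
Suppose $d(x,f)=L+s$ with $s>0$, and let $d_T$ be the distance in $T$. For each $z\in T$ consider the closed ball of $T$ with center $z$ and radius $L-d_T(x,z)$. These balls intersect pairwise, because
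\[
d_T(x,z)+d_T(x,z')+d_T(z,z')\le2L .
\]
Pairwise intersecting subtrees of a tree have a common vertex, so some vertex $y$ lies in all the balls. For every $z\in T$ we get
\[
d(z,f)\ge L+s-d_T(x,z)\ge d(z,y)+s .
\]
Let $v$ be a customer with $\delta(v)<s/2$, and let $z$ be a facility of $g$ closest to $v$. Then
\[
d(v,y)\le\delta(v)+d(z,f)-s\le2\delta(v)+d(v,f)-s<d(v,f),
\]
so $v\in A_y$. Since $|A_y|\le m\le n/2$, at least $n/2$ customers have $\delta\ge s/2$. Hence $C\ge ns/4$.
\end{proof}

\begin{theorem}\label{thm:poa}
For all $2\le k<n$,
\[
\PoA(n,k)=\frac1k\sqrt{(k-1)n}+\frac n{n-k}+O(1).
\]
\end{theorem}
\begin{proof}
If $m$ exceeds a large constant, then $n/(n-k)\le2$ and the lower bound follows from Lemma~\ref{lem:spider}. Otherwise $\lambda=O(1)$ and it follows from Lemma~\ref{lem:dense}. That lemma also gives the upper bound for $k>n/2$.

Now let $k\le n/2$, let $f$ be an equilibrium and let $g$ be any profile. Take a customer $v$, a facility $z$ of $g$ closest to it, and put $R=d(v,f)-\delta(v)$. By Lemma~\ref{lem:near}, $R\le d(z,f)\le L+4C/n$. Every vertex at distance less than $R$ from $z$ lies in $B_v$, so $B_v$ contains at least $\min(R,L+1)$ vertices of $T$. Thus
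\[
d(v,f)\le\delta(v)+|B_v\cap T|+4C/n .
\]
Summing over $v$ and applying~\eqref{eq:double} to the indicator function of $T$, we get $\cost(f)\le5C+m(L+1)$. Lemma~\ref{lem:tree} with $a=\lceil m/\lambda\rceil$ and~\eqref{eq:X} give
\[
m(L+1)\le\lambda(n+X)+3n\le\lambda C+4n\le(\lambda+8)C .
\]
Hence $\cost(f)\le(\lambda+13)C$.
\end{proof}

To treat randomized play, and later the discrepancy, we cover the extra distance of each customer by chains.

\begin{lemma}\label{lem:split}
Let $g_i$ be a facility of $g$ closest to $v$, and suppose $R=d(v,f)-\delta(v)>0$. Let $J=\{j:d(g_i,g_j)<R\}$. Then $g_j\in B_v$ for every $j\in J$, and there are disjoint chains $Q_j\subseteq B_v$, $j\in J$, whose lengths satisfy $\ell_j\le D_j$ and $\sum_{j\in J}\ell_j=R$.

Moreover $\ell_i\le d(g_i,g_j)$ for all $j\ne i$, and for $Q_i$ one may take any vertices at distances $1,\dots,\ell_i-1$ from $g_i$, without changing the other chains.
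\end{lemma}
\begin{proof}
Call $d(g_i,u)$ the \emph{level} of $u$, and let $t_j$ be the level of $g_j$. Since $R\le D_i$, the levels $0,\dots,R$ are nonempty. Those below $R$ are contained in $B_v$. List $J$ by nondecreasing level, beginning with $i$. Let $t_j+\ell_j$ be the level of the successor of $j$ in this list, or $R$ if $j$ is last. The $\ell_j$ add up to $R$, and $\ell_j\le D_i-t_j\le D_j$.

No facility of $g$ has a level strictly between $t_j$ and $t_j+\ell_j$. Hence any vertex of level $t_j+s$, with $0<s<\ell_j$, has $\delta\ge\min(s,\ell_j-s)$. Choosing one vertex in each of these levels gives $Q_j$. Different chains use different levels, and the last assertions hold by construction.
\end{proof}

A \emph{coarse correlated equilibrium} is a distribution on profiles in which no player can increase his expected payoff by always playing one fixed vertex. Mixed Nash equilibria are a special case, so such distributions exist on every graph. As in smoothness arguments~\cite{R}, we bound their cost by averaging an inequality that holds for every profile.

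\begin{theorem}\label{thm:cce}
Let $1\le k<n$. If $f$ is drawn from a coarse correlated equilibrium, then for every profile $g$,
\[
\mathbb E\,\cost(f)\le\Bigl(\sqrt{\frac nk}+\frac n{n-k}+8\Bigr)\cost(g).
\]
\end{theorem}
\begin{proof}
Some player has expected payoff at most $m$. His deviation to $u$ shows that $\mathbb E|A_u|\le m$. So~\eqref{eq:double} holds in expectation for every fixed $\mu$, and for $k>n/2$ the upper bound proof of Lemma~\ref{lem:dense} applies.

Let $k\le n/2$ and $a=\lceil\sqrt m\rceil$. By Lemmas~\ref{lem:chain} and~\ref{lem:split}, for every profile $f$ and customer $v$,
\[
d(v,f)\le\delta(v)+(a+2)\,|\{j:g_j\in B_v\}|+e(B_v)/a .
\]
Summing over $v$, taking expectations and using~\eqref{eq:X}, we obtain
\[
\mathbb E\,\cost(f)\le C+(a+2)n+mX/a\le C+3n+\sqrt m\,(n+X)\le(\sqrt m+9)C .
\]
This suffices, as $n/(n-k)\ge1$.
\end{proof}

By Theorem~\ref{thm:poa}, this bound is optimal up to a factor $1+O(1/k)$ and an additive constant.

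\section{Social cost discrepancy}

The cheap profile of Lemma~\ref{lem:spider} is not an equilibrium, since a player at the end of a long path gains by moving towards the root. To remove this incentive we replace the paths by cycles, which doubles their cost. The construction and its verification are in the appendix.

\begin{lemma}\label{lem:flower}
If $m$ exceeds a suitable absolute constant, then $\SCD(n,k)\ge\lambda/\sqrt2-O(1)$.
\end{lemma}

The rest of this section shows that the doubling cannot be avoided. From now on both $f$ and $g$ are equilibria, and \emph{the shares $F_{j,v}$ and payoffs $p_j$ refer to $g$}.

\begin{lemma}\label{lem:two}
Let $\ell=\min_{j\ne i}d(g_i,g_j)$. For every integer $0<t<\ell$, at least two vertices are at distance $t$ from $g_i$.
\end{lemma}
\begin{proof}
There is at least one such vertex $z$. Suppose it is the only one, and let player $i$ move to $z$. If $d(v,g_i)\le t$, every path from $v$ to another facility passes through $z$, so $i$ now receives all of $v$. If $d(v,g_i)>t$, his distance to $v$ drops by $t$. So none of his shares decreases.

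Consider a shortest path from $g_i$ to a nearest other facility, and its vertex $w$ at distance $\lceil\ell/2\rceil$ from $g_i$. The distance from $w$ to the set of other players is $\lfloor\ell/2\rfloor$. If $\ell$ is even, the share of $i$ in $w$ rises from at most $1/2$ to $1$. If $\ell$ is odd, it rises from $0$ to a positive value. This contradicts the equilibrium condition.
\end{proof}

We need one more inequality. Let
\[
C_j=\sum_vF_{j,v}\,\delta(v),\qquad q_j=\sum_{v\in A_{g_j}}F_{j,v},
\]
so that $\sum_jC_j=C$ and $q_j\le m$. If $F_{j,v}>0$ and $v\notin A_{g_j}$, then $d(v,f)\le\delta(v)$, and hence $D_j\le2\delta(v)$. It follows that
\begin{equation}\label{eq:own}
(p_j-m)^+D_j\le(p_j-q_j)D_j\le2C_j .
\end{equation}
Fix an integer $a\ge1$ and put
\[
Y=(k-1)(a+2)+\frac X{2a}.
\]
We will show that $\cost(f)\le mY+O(C+n)$, distinguishing two cases according to the smallest payoff in $g$. The first case uses a packing bound.

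\begin{lemma}\label{lem:pack}
If integers $r_1,\dots,r_k\ge0$ satisfy $r_i+r_j\le d(g_i,g_j)$ for all $i\ne j$, then $\sum_jr_j\le Y+1$.
\end{lemma}
\begin{proof}
Assume that $r_1$ is the smallest. The sets $U_j=\{u:d(u,g_j)<r_j\}$ are disjoint. For $0<t<r_j$, Lemma~\ref{lem:two} provides two vertices at distance $t$ from $g_j$, and each such vertex has
\[
\delta\ge\min(t,\,r_1+r_j-t).
\]
So $U_j$ contains two disjoint chains of length $r_j$. Averaging Lemma~\ref{lem:chain} over them gives
\[
r_j\le a+2+e(U_j)/(2a).
\]
If $r_1=0$, we sum this over $j\ge2$ and are done. Otherwise, take vertices at distances $1,\dots,r_2-1$ from $g_2$, followed by vertices at distances $r_1-1,\dots,1$ from $g_1$. They form a chain of length $r_1+r_2-1$, and we can form two disjoint such chains. Therefore
\[
r_1+r_2-1\le a+2+e(U_1\cup U_2)/(2a).
\]
Adding the inequalities for $j\ge3$ concludes the proof.
\end{proof}

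\begin{lemma}\label{lem:balanced}
If $p_j\ge3m/5$ for all $j$, then $\cost(f)\le m(Y+1)+43C+n$.
\end{lemma}
\begin{proof}
Let $s_j\ge0$ be the least integer such that the customers with $\delta\le s_j$ contribute more than $m/2$ to $p_j$. Those with $\delta\ge s_j$ then contribute at least $m/10$, so $ms_j\le10C_j$.

Call $j$ \emph{active} if $D_j>2s_j$, and in that case put $\rho_j=D_j-2s_j-1$. Suppose $j$ is active and $d(u,g_j)\le\rho_j$. Every customer $v$ within distance $s_j$ of $g_j$ satisfies
\[
d(v,u)<D_j-s_j\le d(v,f).
\]
So $A_u$ contributes more than $m/2$ to $p_j$. As $|A_u|\le m$, this can hold for only one $j$. Hence the closed balls of radius $\rho_j$ around the active facilities $g_j$ are pairwise disjoint.

For inactive $j$ let $r_j=0$. For active $i$ let $r_i$ be the minimum of $\rho_i$ and of the distances $d(g_i,g_j)$ with $j$ inactive. These numbers satisfy the hypothesis of Lemma~\ref{lem:pack}. If $r_i<\rho_i$, there is an inactive $j$ with $r_i=d(g_i,g_j)$, and
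\[
\rho_i-r_i\le D_i-d(g_i,g_j)\le D_j\le2s_j .
\]
Since $g_j$ lies in the ball of $i$, each inactive $j$ occurs in this way for at most one $i$. Consequently
\[
\sum_jD_j\le\sum_jr_j+4\sum_js_j+k\le Y+1+\frac{40C}m+k .
\]
Finally, the triangle inequality and~\eqref{eq:own} give
\[
\cost(f)\le C+\sum_jp_jD_j\le3C+m\sum_jD_j ,
\]
and the lemma follows.
\end{proof}

When some payoff is close to $m/2$, the balls in this proof may overlap. We then argue customer by customer.

\begin{lemma}\label{lem:unbalanced}
If some player has payoff less than $3m/5$ in $g$, then $\cost(f)\le mY+43C$.
\end{lemma}
\begin{proof}
Let $b=a+2$ and $b_j=\min(D_j,b)$. Take $v$ and $i$ with $F_{i,v}>0$ and $d(v,f)>\delta(v)$, and apply Lemma~\ref{lem:split}. For $j\in J\setminus\{i\}$, Lemma~\ref{lem:chain} with parameter $2a$, together with $\ell_j\le D_j$, gives
\[
\ell_j\le2b_j+e(Q_j)/(2a).
\]
By Lemma~\ref{lem:two} there is a second chain $Q_i'\subseteq B_v$ of length $\ell_i$, disjoint from all the others. Averaging Lemma~\ref{lem:chain} with parameter $a$ over $Q_i$ and $Q_i'$, and using $\ell_i\le D_i$, gives
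\[
\ell_i\le b_i+e(Q_i\cup Q_i')/(2a).
\]
We add these inequalities and then average over $i$ with weights $F_{i,v}$. The result is
\[
d(v,f)-\delta(v)\le\frac{e(B_v)}{2a}+\sum_{j:\,g_j\in B_v}(2-F_{j,v})\,b_j ,
\]
which holds trivially when $d(v,f)\le\delta(v)$. Summing over $v$ and using~\eqref{eq:double} and~\eqref{eq:own},
\[
\cost(f)\le C+\frac{mX}{2a}+\sum_j(2m-q_j)b_j\le3C+\frac{mX}{2a}+S,
\qquad\text{where } S=\sum_j(2m-p_j)b_j .
\]
It remains to show that $S\le m(k-1)b+40C$.

By Lemma~\ref{lem:basic}, all payoffs in $g$ are below $6m/5$. So the coefficients $2m-p_j$ exceed $4m/5$, and their sum is $mk$. If two players have $D_j\le b/4$, then
\[
S\le mkb-2\cdot\frac{4m}5\cdot\frac{3b}4\le m(k-1)b .
\]
Suppose instead that at most one player has $D_j\le b/4$. We have
\[
\sum_j(p_j-m)^+=\sum_j(m-p_j)^+>2m/5,
\]
and each term on the left is below $m/5$. So the players with $D_j>b/4$ contribute at least $m/5$ to the left-hand side, and~\eqref{eq:own} gives $(m/5)(b/4)\le2C$. Thus $mb\le40C$, and $S\le mkb\le m(k-1)b+40C$.
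\end{proof}

\begin{theorem}\label{thm:scd}
For all $2\le k<n$,
\[
\SCD(n,k)=\frac1k\sqrt{\frac{(k-1)n}2}+\frac n{n-k}+O(1).
\]
\end{theorem}
\begin{proof}
The lower bound follows from Lemma~\ref{lem:flower} if $m$ exceeds a large constant, and from Lemma~\ref{lem:dense} otherwise. For $k>n/2$, Lemma~\ref{lem:dense} also gives the upper bound.

Let $k\le n/2$, put $\lambda'=\lambda/\sqrt2$ and choose $a=\lceil m/(2\lambda')\rceil$. Since $m^2(k-1)=2\lambda'^2n$, we have
\[
m(Y+1)\le\lambda'(n+X)+3n\le\lambda'C+4n .
\]
Lemmas~\ref{lem:balanced} and~\ref{lem:unbalanced} now give $\cost(f)\le(\lambda'+43)C+5n\le(\lambda'+53)C$.
\end{proof}

For completeness, when $k=1$ every profile is an equilibrium, and both ratios equal $\sqrt{n/2}+O(1)$. Indeed, with $D=d(f_1,g_1)$ we have $\cost(f)\le C+nD$ and $C+1\ge n+D(D-1)/2\ge\sqrt{2n}\,(D-1)$. The bound is attained by the two ends of a path of length $\lfloor\sqrt{2n}\rfloor$, with all other vertices attached as leaves to one end.

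\section*{Appendix}

\noindent\textbf{Lemma~\ref{lem:flower}} \emph{If $m$ exceeds a suitable absolute constant, then $\SCD(n,k)\ge\lambda/\sqrt2-O(1)$.}

\medskip
\begin{proof}
It suffices to find a graph on exactly $n$ vertices, with equilibria $f$ and $g$, such that
\begin{equation}\label{eq:goal}
\cost(g)\le2n,\qquad \cost(f)\ge\bigl(1-O(m^{-1/2})\bigr)\sqrt2\,n\lambda .
\end{equation}
Our profiles occupy no leaf, and all their payoffs exceed $1$, so moves to leaves can be ignored. Indeed, such a move yields $1$ if another player occupies the neighbor of the leaf, and otherwise it is no better than a move to that neighbor.

\medskip
\emph{(Two players)} Let $\ell=\lfloor\sqrt{2n}\rfloor-1$. Take a cycle whose length $N\in\{2\ell,2\ell+1\}$ has the parity of $n$, and two vertices $x,y$ on it at distance $\ell$. Attach $(n-N)/2$ leaves to each of them.

Against an opponent at $x$, a player at $x$ gains $n/2$. A player elsewhere on the cycle gains half of the cycle and none of the leaves of $x$, hence at most $n/2$. The same holds for $y$. In $f=(x,x)$ and in $g=(x,y)$ both players gain $n/2$, so these are equilibria. We have $\cost(g)\le n+(\ell+1)^2/2$ and $\cost(f)\ge\ell(n-N)/2$, which gives~\eqref{eq:goal}.

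\medskip
\emph{(The graph for $k\ge3$)} Let $M=\lfloor m\rfloor$, and let $\ell$ be the largest odd integer not exceeding $\sqrt{2n/(k-1)}$. Then $\ell=\Theta(\sqrt m)$ and $\ell\le\sqrt{3m}$. Put $K=\lfloor\sqrt m/2\rfloor$ and $h=\lceil k/K\rceil$. For large $m$ we have $\ell\ge9$ and $K\ge6$. Splitting $k$ as evenly as possible, we write $k=k_1+\dots+k_h$ with $3\le k_c\le K$.

Take a path of $h$ vertices, called \emph{hubs}. To hub $c$ attach $k_c-1$ cycles of length $2\ell$, called \emph{petals}, which meet only at the hub. Also attach to it $M-1-(k_c-1)(\ell-1)$ leaves; this number is nonnegative for large $m$. The vertex of a petal opposite to its hub is its \emph{head}. Each petal has a \emph{weight} $w\in\{M,\dots,M+3\}$, and its head carries $w-\ell$ leaves. The first petal of every hub has weight $M$.

The graph has $kM+\sum(w-M)$ vertices, the sum being over all petals. There are $k-2h\ge k/3$ petals that are not first petals, and $0\le n-kM<k$. So we can choose the weights to obtain exactly $n$ vertices.

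We will use the following count. Suppose a player is alone on a vertex of a petal, inside an arc of length $L$ whose ends are occupied by other players. The ends may coincide, in which case $L=2\ell$. He receives at most half of the interior vertices on each side of him, hence at most $1+(L-2)/2=L/2$ vertices of the petal.

\medskip
\emph{(The cheap equilibrium)} Let $g$ have one player on each hub and one on each head. As $\ell$ is odd, there are no ties. A hub player gains $M$, and a head player gains the weight of his petal. Consider a move by player $i$.
\begin{itemize}
\item \emph{To an unoccupied vertex of a petal.} If its hub and head are both occupied by other players, he gains at most $\ell/2$. If he comes from its head, he gains at most $\ell+(w-\ell)=w$, as before. If he comes from its hub, he gains at most $\ell$ vertices of the petal, which he had already, and no leaf of the head. He is also farther than before from all remaining vertices.
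\item \emph{To the facility of another player $j$.} He can only gain customers previously served by $i$ or $j$, and he shares them with $j$. So he gains at most $(p_i+p_j)/2$, and we may assume $p_j>p_i$. Then $j$ is a head player. If the hub of $j$'s petal remains occupied, $i$ gains $p_j/2\le M$. Otherwise $i$ comes from this hub, and he loses the $\ell-1$ customers he had in another of its petals. He then gains at most $(M+3+M-(\ell-1))/2\le M$.
\end{itemize}
So $g$ is an equilibrium. Its cost is at most $n+(k-h)\ell^2/2\le2n$.

\medskip
\emph{(The expensive equilibrium)} To obtain $f$ from $g$, move the head player of each first petal to his hub. Move every other head player to a vertex of his petal at distance $7$ from the hub. Such a player still gains $\ell$ vertices of the petal and the leaves of the head, that is, $w$. The two players on a hub gain $M$ each. When one player deviates, every hub remains occupied by another player. There are three kinds of moves.
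\begin{itemize}
\item \emph{To a hub.} He shares it with two others. He gains $2M/3$ if he comes from another hub, and at most $(2M+w)/3\le w$ if he comes from a petal of weight $w$.
\item \emph{Into his own petal or a first petal.} He gains at most the weight of that petal, which does not exceed his current payoff.
\item \emph{Into a petal of weight $w$ containing another player at distance $7$ from the hub.} He gains $w/2$ on that player's vertex, at most $7/2$ on the short arc, and at most $(2\ell-7)/2+w-\ell<M$ on the long arc.
\end{itemize}
So $f$ is an equilibrium. The leaves of the heads alone show that
\[
\cost(f)\ge(k-h)(M-\ell)(\ell-7).
\]
Since $k-h\ge k-1-k/K$, this is at least $\bigl(1-O(m^{-1/2})\bigr)(k-1)\,m\sqrt{2n/(k-1)}$, which proves~\eqref{eq:goal}.
\end{proof}

\end{document}
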